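\documentclass[abstract]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\unit}{\mathsf{unit}}
\newcommand{\sh}{\mathcal}
\newcommand{\HH}{\mathrm H}
\newcommand{\K}{\mathbb K}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\p}{\mathfrak p}
\newcommand{\fib}[1]{\langle #1\rangle}

\title{A valuative criterion for the uniqueness of obvious morphisms of sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

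\begin{document}
\maketitle

\begin{abstract}\noindent
Call a natural transformation between functors $\cdots f^*g_*\cdots$ obvious if it is built from units, counits and functoriality isomorphisms, where any map that turns out to be invertible may be inverted. For constructible \'etale complexes on varieties over an algebraically closed field, we attach to each such functor a family of fibers indexed by valuation rings. We prove that the functor and its products with varieties admit at most one obvious morphism to every target if and only if each fiber is zero or acyclic. Unlike Reich's coherence theorem, this restricts neither the target nor the inverses. We also give a counterexample to that theorem as stated, prove a corrected version in every geofibered category, and obtain a result that includes $f_!$ and $f^!$.
\end{abstract}

One often believes that a diagram of sheaves commutes because each of its arrows seems to be the only possible one. The arrows are seldom purely formal, however. Some are inverses of maps that a base change or acyclicity theorem has shown to be invertible, and so the belief is in part a claim about geometry. This paper finds the geometric condition under which it is justified.

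The closest earlier work is Reich's coherence theorem \cite[Theorem~2.4]{Re}, in the tradition of Mac~Lane \cite{ML}. It replaces a composite of pullbacks and pushforwards by a single span, its \emph{roof}. It asserts uniqueness when the target is isomorphic to its roof, a certain projection of roofs is acyclic, and the only maps inverted are base changes and the units selected by an ``acyclicity structure''. Dawson--Par\'e--Pronk \cite{DPP} and Clarke--Scherer--Zeilberger \cite{CSZ} describe the free setting, in which no such inverses occur. When base change is imposed, the universal example is a $2$-category of spans; see \cite{CLL} and its references. For parametrized spectra, Malkiewich \cite[Proposition~2.6.6]{Ma} proves that the functor of an injective span has no nontrivial automorphism.

Our main results, Theorems~\ref{thm:pair} and~\ref{thm:iff}, concern \'etale complexes. They allow every target and every inverse, and the second is an equivalence. Roofs cannot detect the answer, because a non-proper pushforward depends on limits at infinity, so we record these limits with valuations. The same phenomenon gives a counterexample to Reich's theorem as stated (Example~\ref{ex:false}). Theorem~\ref{thm:abstract} repairs it in its original generality, under weaker hypotheses on the functors.

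Several tools come from elsewhere. Roofs are Reich's, and Lemma~\ref{lem:roof} is essentially his Proposition~5.2. Our site of pairs is modeled on the valuation spaces of Huber \cite{Hu} and Temkin \cite{Te}, and we find its points by the method of Gabber--Kelly \cite{GK}. Testing \'etale sheaves on absolutely integrally closed valuation rings is familiar from \cite{BM,HS}, and the Radon transform of sheaves from \cite{Br}.

Section~\ref{s:defs} contains the definitions and Section~\ref{s:main} the statements, whose proofs are assembled in Section~\ref{s:proofs}. The work is done in between. Section~\ref{s:roofs} treats roofs, Section~\ref{s:param} shows that invertibility survives the addition of parameters, and Sections~\ref{s:kernel} and~\ref{s:conj} supply the two directions of the criterion. Counterexamples and limitations are in Section~\ref{s:comments}, and the appendix is an informal guide. Statement numbers in \cite{Re} refer to the arXiv version.

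\section{Definitions and notation}\label{s:defs}

\subsection*{Expressions and their values.}

We use the terminology of \cite{Re}. A \emph{geofibered category} is a category $\mathbf{Sp}$ of spaces, with finite limits, and a contravariant pseudofunctor $X\mapsto\mathbf{Sh}_X$, $f\mapsto f^*$, such that each $f^*$ has a right adjoint $f_*$. A \emph{standard geometric functor} (SGF) from $X$ to $Y$ is a composable word in the letters $f^*$ and $f_*$. Thus it is a zigzag of spaces joining $X$ to $Y$, and it defines a functor $\mathbf{Sh}_X\to\mathbf{Sh}_Y$.

\begin{defn}
An \emph{expression} $\phi\colon F\to G$ between SGFs is built from units, counits and the constraints $f^*g^*\cong(gf)^*$, $\id^*\cong\id$ (in either direction) by whiskering with SGFs, composition and formal inversion. It is \emph{valid} in a geofibered category if, recursively, each subexpression that it inverts has an invertible value there. The value of a valid expression is an \emph{obvious morphism}. The value of an expression without formal inversions is a \emph{standard geometric natural transformation} (SGNT).
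\end{defn}

The constraints for pushforwards and the base change maps are SGNTs. By adjunction, obvious morphisms $g^*Ff_*\to G$ correspond bijectively to obvious morphisms $F\to g_*Gf^*$.

\subsection*{Roofs and covers.}

For a span $X\xleftarrow{b}A\xrightarrow{a}Y$ write $[A]=a_*b^*$. A map of spans $w\colon A'\to A$ gives, functorially, an SGNT $[w]\colon[A]\to[A']$, namely the unit of $w$ followed by constraints. The \emph{roof} $R_F$ of an SGF is the limit of its zigzag, regarded as a span. Section~\ref{s:roofs} constructs an SGNT $\rho_F\colon F\to[R_F]$. It also constructs, for each expression $\phi\colon F\to G$ without inversions, a map of spans $r(\phi)\colon R_G\to R_F$, the roof of $\phi$.

\begin{defn}
A map of spaces is a \emph{cover} if pullback along each of its base changes is faithful. An obvious morphism is \emph{tame} if it is a composite of SGNTs and of inverses of invertible SGNTs whose roofs are covers.
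\end{defn}

The roof of a base change map is an isomorphism. Surjections are covers for ordinary \'etale sheaves, as are faithfully flat maps for quasicoherent sheaves.

\subsection*{Fibers.}

Fix an algebraically closed field $k$ and $\Lambda=\mathbb Z/\ell^\nu$, with $\ell$ a prime invertible in $k$. A \emph{variety} is a separated $k$-scheme of finite type. In the \emph{\'etale context} the spaces are varieties, $\mathbf{Sh}_X=D^b_c(X,\Lambda)$, and all functors are derived. For a $k$-scheme $T$, let $F_T$ be the SGF obtained by multiplying the zigzag of $F$ by $T$, acting on $D^+$. We write $F_V$ when $T=\Spec V$.

A \emph{test ring} is a valuation ring $V\supset k$ whose fraction field $K$ is algebraically closed; $V=K$ is allowed. It is strictly henselian, and its localizations and quotient domains are test rings. Consequently the derived pushforward of $\Lambda$ from the generic point of $\Spec V$, or from a nonempty quasi-compact open subset, is $\Lambda$.

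\begin{defn}
Let $F$ be an SGF from $X$ to $Y$. A \emph{test point} $\xi=(V,x,y)$ consists of a test ring, a point $x\in X(K)$ and a point $y\in Y(V)$. Let $\gamma_x\colon\Spec K\to X\times\Spec V$ and $\gamma_y\colon\Spec V\to Y\times\Spec V$ be their graphs. The \emph{fiber} of $F$ at $\xi$ is
\[
F_\xi=R\Gamma(\Spec V,\gamma_y^*F_V\gamma_{x*}\Lambda)\in D^{\ge0}(\Lambda).
\]
The maps $\Lambda\to f_*\Lambda$ give it a \emph{unit} $\Lambda\to F_\xi$. We call $F_\xi$ \emph{trivial} if $\Lambda\to\HH^*(F_\xi)$ is surjective.
\end{defn}

All the functors are lax monoidal, so $\HH^*(F_\xi)$ is a ring, and it vanishes exactly when its unit does. We record one more fact, which follows by extending $x$ to a compactification of $X$.
\begin{quote}
$(\ast)$ The point $x$ extends to a largest open subset $O\subset\Spec V$, which is quasi-compact. The graph $O\to X\times\Spec V$ is a closed immersion, and $\gamma_{x*}\Lambda$ is the constant sheaf on it.
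\end{quote}

\subsection*{The exceptional functors.}

In the \'etale context, an \emph{extended} expression may also use the letters $j_!$, for open immersions $j$, and $p^!$, for proper maps $p$, together with the units and counits of $j_!\dashv j^*$ and $p_*\dashv p^!$. After choosing compactifications, this includes all $f_!$ and $f^!$ with their functoriality and base change maps, as constructed in \cite[XVII, XVIII]{SGA4}. Extended expressions occur only in Theorem~\ref{thm:shriek}.

\section{Main theorems}\label{s:main}

The first three statements concern the \'etale context.

\begin{thm}\label{thm:pair}
Let $F$ and $G$ be SGFs from $X$ to $Y$. Suppose that $F_\xi$ is trivial at every test point $\xi$ with $G_\xi\ne0$. Then there is at most one obvious morphism $F\to G$.
\end{thm}

\begin{thm}[Valuative criterion]\label{thm:iff}
For any SGF $F$ from $X$ to $Y$, the following are equivalent.
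\begin{enumerate}[label=(\roman*)]
\item Every fiber of $F$ is trivial.
\item For every variety $T$ and every SGF $G$ from $X\times T$ to $Y\times T$, there is at most one obvious morphism $F_T\to G$.
\end{enumerate}
\end{thm}

The hypothesis can often be read off the zigzag.

\begin{cor}\label{cor:cases}
There is at most one obvious morphism $F\to G$ in each of these cases.
\begin{enumerate}[label=(\alph*)]
\item $G$ is arbitrary, and every pullback in $F$, except possibly the leftmost letter, is along an immersion.
\item $G$ is arbitrary, every pushforward in $F$ is proper, and each fiber of $R_F\to X\times Y$ over a closed point is empty or has the $\Lambda$-cohomology of a point.
\item $F=[A]$ and $G=[B]$, where $A\to X\times Y$ is an immersion through which $B$ factors.
\end{enumerate}
If every pushforward in $F$ is proper, the condition on fibers in (b) is also necessary for uniqueness with all targets $G$.
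\end{cor}

Next is the corrected form of Reich's theorem. His hypotheses ask that both of the maps below be isomorphisms.

\begin{thm}\label{thm:abstract}
Let $F$ and $G$ be SGFs from $X$ to $Y$ in any geofibered category. Suppose that $\rho_G$ is objectwise a monomorphism and that $[\pr_2]\colon[R_G]\to[R_F\times_{X\times Y}R_G]$ is objectwise an epimorphism. Then there is at most one tame morphism $F\to G$.
\end{thm}

With exceptional functors, uniqueness fails even for $F=G=\id$: if $e\colon\emptyset\to X$, the composite $\id\to e_*e^*\cong e_!e^*\to\id$ is zero. What survives is a test on stalks.

\begin{thm}\label{thm:shriek}
Let $\Lambda=\mathbb F_\ell$, and let $F=a_!b^*$ and $G=c_!d^*$ go from $X$ to $Y$, with $(b,a)$ quasi-finite. Two valid extended expressions $F\to G$ have the same value if and only if they induce the same maps $\HH^0(Fx_*\Lambda)_y\to\HH^0(Gx_*\Lambda)_y$ for all closed points $x\in X$ and $y\in Y$.
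\end{thm}

\section{Simplification via roofs and covers}\label{s:roofs}

Let $t=(t_0,\dots,t_n)$ be a cone from a space to the zigzag of $F$. Define $\epsilon_t\colon t_n^*F\to t_0^*$ one letter at a time, using $t_{i+1}^*f^*\cong t_i^*$ for a pullback and $t_{i+1}^*f_*\cong t_i^*f^*f_*\to t_i^*$ for a pushforward. Let $\rho_F$ be adjoint to $\epsilon_t$ for the universal cone. For any cone, viewed as a map $t$ to $R_F$, the adjoint of $\epsilon_t$ is then $[t]\rho_F$.

\begin{lem}\label{lem:roof}
Each expression $\phi\colon F\to G$ without inversions determines a map of spans $r(\phi)\colon R_G\to R_F$ with $\rho_G\phi=[r(\phi)]\rho_F$.
\end{lem}

\begin{proof}
It suffices to treat a whiskered generator. We associate to each cone $t$ on $G$ a cone $t'$ on $F$ with $\epsilon_t\circ t_n^*\phi=\epsilon_{t'}$. For a unit, delete the new middle component; the equation is a triangle identity. For a counit $f^*f_*\to\id$, replace the component $s$ by $(s,fs,s)$; the equation is the definition of $\epsilon$. For a constraint, the cones correspond bijectively, and the equation is a pseudofunctor axiom. Now take $t$ universal.
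\end{proof}

\begin{prop}\label{prop:fraction}
If $\phi\colon F\to G$ is tame, there are maps of spans $v\colon C\to R_F$ and $w\colon C\to R_G$, with $w$ a cover, such that $[w]\rho_G\phi=[v]\rho_F$.
\end{prop}

\begin{proof}
For an SGNT take $(v,w)=(r(\phi),\id)$, and for an allowed inverse $\chi^{-1}$ take $(\id,r(\chi))$. Suppose that $(v,w)$ serves for $\phi\colon F\to F'$ and $(v',w')$ for $\phi'\colon F'\to G$. Let $q$ and $q'$ be the projections of $C\times_{R_{F'}}C'$. Then $w'q'$ is a cover, and
\[
[w'q']\rho_G\phi'\phi=[v'q']\rho_{F'}\phi=[wq]\rho_{F'}\phi=[vq]\rho_F.\qedhere
\]
\end{proof}

\section{Parameters}\label{s:param}

\subsection*{Comparison maps.}

The following is an instance of Kelly's doctrinal adjunction \cite{Ke}.

\begin{lem}\label{lem:compare}
Let $\Theta\colon\mathbf{Sh}\to\mathbf{Sh}'$ be a pseudonatural transformation of geofibered categories over the same spaces. There are maps $\theta_F\colon\Theta F\to F\Theta$, compatible with composition in $\Theta$, such that $\theta_G\circ\Theta\phi=\phi\Theta\circ\theta_F$ for every expression $\phi\colon F\to G$ valid in both. If $\Theta$ has right adjoints $\Psi$, the mates $F\Psi\to\Psi F$ are likewise natural in $\phi$.
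\end{lem}

\begin{proof}
For $f^*$ use the given isomorphism, for $f_*$ its mate, and for words the composites. The equation holds for constraints by pseudonaturality, and for units and counits by the triangle identities. It is preserved by whiskering, composition, inversion and passage to mates.
\end{proof}

We say that $\Theta$ or $\Psi$ \emph{commutes with} $F$ if the comparison map is invertible. Taking for $\mathbf{Sh}$ the terminal geofibered category, and letting $\Theta$ select $\Lambda$, shows that obvious morphisms preserve the units $\Lambda\to F\Lambda$.

We use these standard facts from \cite{SGA4} and \cite[Th.~finitude and its appendix]{SGA45}.
\begin{enumerate}[label=(F\arabic*)]
\item The functors $F_T$ commute with pushforward along proper maps $T'\to T$, with pullback along smooth maps $T'\to T$, and with pullback along $T\to\Spec k$.
\item If $T$ is a variety and $\sh G\in D^b_c(X\times T)$, the formation of $F_T\sh G$ commutes with restriction to the closed points of some dense open subset of $T$. This is generic base change \cite[Th.~finitude, 1.9]{SGA45}, applied to each letter.
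\item For quasi-compact quasi-separated schemes, higher direct images commute with filtered colimits of sheaves and with cofiltered limits of schemes along affine maps \cite[VII, \S5]{SGA4}. By the hypercohomology spectral sequence, this extends to uniformly bounded below complexes.
\item If $\sh L$ is a flat constructible sheaf on a variety, then $(f\times\id)_*(\sh G\boxtimes\sh L)\cong f_*\sh G\boxtimes\sh L$ and $\pr_{1*}(\sh G\boxtimes\sh L)\cong\sh G\otimes R\Gamma(\sh L)$. By (F3), $\sh G$ may be any bounded below complex on a quasi-compact quasi-separated $k$-scheme.
\end{enumerate}

We also allow the parameter to be a diagram $(T_i)_{i\in I}$ of varieties. A sheaf on $X\times T$ is then a family of sheaves $\sh G_i$ on $X\times T_i$ with transitive maps $\alpha^*\sh G_i\to\sh G_{i'}$ for $\alpha\colon i'\to i$. Evaluation at $i$ is exact, and it preserves injectives because its left adjoint $\sh G\mapsto(\bigoplus_{\alpha\colon i'\to i}\alpha^*\sh G)_{i'}$ is exact. Hence pullbacks and derived pushforwards along maps of $I$-diagrams are computed termwise, and they commute with restriction along any functor $I'\to I$.

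\subsection*{Stability of invertibility.}

\begin{prop}\label{prop:stable}
An expression valid in the \'etale context is valid in $X\mapsto D^+(X\times T)$ for every variety or diagram of varieties $T$.
\end{prop}

\begin{proof}
By induction on the expression, we may assume that $\phi\colon F\to G$ is valid for all $T$ and invertible in the \'etale context. We must show that $\phi_T$ is invertible.

First let $T$ be a variety and $\sh G\in D^b_c(X\times T)$. Write $C_T(\sh G)$ for a cone of $\phi_T(\sh G)$. By Lemma~\ref{lem:compare} and (F1), its formation commutes with smooth pullback and proper pushforward in $T$. By (F2), it vanishes over a dense open subset of $T$.

Take $T=\mathbb P^N$ and a closed point $y\in Y$, and suppose that $C=C_T(\sh G)|_{y\times T}$ is nonzero. Let $e$ be the dimension of its support. Let $\mathrm{Gr}$ be the Grassmannian of linear subspaces of codimension $e$, with incidence correspondence $T\xleftarrow{p}Q\xrightarrow{q}\mathrm{Gr}$. As $p$ is smooth and $q$ is proper,
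\[
q_*p^*C_T(\sh G)\cong C_{\mathrm{Gr}}(q_*p^*\sh G),
\]
which vanishes over a dense open subset of $\mathrm{Gr}$. So $R\Gamma(P,C)=0$ for a general subspace $P$ of codimension $e$. But such a $P$ meets the closure of the support in a finite nonempty set, at each point of which $C$ has a nonzero stalk. This contradiction proves $C_T(\sh G)=0$.

Open restriction gives the case $T=\Aff^N$, and closed pushforward then gives affine $T$. The question is local on $T$, so this covers all varieties. Every sheaf is a filtered colimit of constructible ones, so by (F3) $\phi_T$ is invertible on all sheaves. It is then invertible on $D^+$, because $F_T$ and $G_T$ are left $t$-exact. For diagrams, check termwise.
\end{proof}

\section{The valuative kernel}\label{s:kernel}

\subsection*{A site of pairs.}

Fix $X$ and $Y$. Let $\sh P$ be a small skeleton of the category of diagrams of varieties
\[
\tau=(X\xleftarrow{x}U\xrightarrow{u}T\xrightarrow{y}Y),
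\]
abbreviated $(U,T)$. It has finite limits. Give it the topology generated by the following \emph{basic coverings} of $(U,T)$.
\begin{enumerate}[label=(\alph*)]
\item $\{(U\times_TT_i,T_i)\}$, for a finite Zariski covering $\{T_i\}$ of $T$.
\item $\{(U_i,T)\}$, for a finite Zariski covering or a single proper surjection $\{U_i\to U\}$.
\item $\{(U,T')\}$, for a factorization $U\to T'\to T$ with $T'\to T$ proper.
\end{enumerate}
The empty family covers the empty variety. Each type is stable under base change, so finite composites of basic coverings are cofinal among all coverings.

Regard $U$ and $T$ as diagrams indexed by $\sh P$, and let $\pi$ map $T$ to the constant diagram $\Spec k$. Sheaves on the latter are presheaves on $\sh P$. Define the \emph{valuative kernel} of $F$ to be the complex of presheaves
\[
\K_F=\pi_*\gamma_y^*F_T(x,u)_*\Lambda\in D^{\ge0}(\mathrm{PSh}(\sh P)),
\]
where $\gamma_y\colon T\to Y\times T$ is the graph. By Proposition~\ref{prop:stable}, a valid expression $\phi\colon F\to G$ gives a map $\K_\phi\colon\K_F\to\K_G$. It preserves the units $\Lambda\to\K_F$ and $\Lambda\to\K_G$. Write $\sharp$ for sheafification and $Ri_*$ for its derived right adjoint.

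\begin{lem}\label{lem:descent}
The map $\K_F\to Ri_*\K_F^\sharp$ is invertible. Hence $\Hom(\K_F,\K_G)=\Hom(\K_F^\sharp,\K_G^\sharp)$.
\end{lem}

\begin{proof}
Let $Z$ be a variety. Consider these properties of a bounded below complex $\sh M$ on the diagram $Z\times T$.
\begin{enumerate}[label=(\alph*$'$)]
\item If $\tau'\to\tau$ is the base change of an open immersion $T'\to T$, then $\sh M_{\tau'}$ is the restriction of $\sh M_\tau$.
\item For a covering of type (b), $\sh M_\tau$ maps isomorphically to the total complex of $\sh M$ on the \v Cech nerve. Here all terms live on the same variety $Z\times T$.
\item For a covering $\tau'\to\tau$ of type (c), $\sh M_\tau$ maps isomorphically to the pushforward of $\sh M_{\tau'}$.
\end{enumerate}
The complex $(x,u)_*\Lambda$ has all three. For (b$'$) this is cohomological descent for open coverings and proper surjections \cite[V$^{\mathrm{bis}}$]{SGA4}. The properties are preserved by pushforward and pullback in $Z$ and by $\gamma_y^*$. Indeed, these functors commute with open restriction, with total complexes of uniformly bounded below cosimplicial complexes, and, by proper base change, with proper pushforward in $T$.

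It follows that $\K_F$ satisfies \v Cech descent for all basic coverings. For type (c), note that every term of the nerve is again of type (c) over $\tau$.

The cone of $\K_F\to Ri_*\K_F^\sharp$ is therefore bounded below, satisfies the same descent, and has zero sheafification. If it were nonzero, its lowest cohomology presheaf would be separated for basic coverings, and so for all coverings. A separated presheaf with zero sheafification is zero.
\end{proof}

\begin{lem}\label{lem:stalks}
Sheaves on $\sh P$ have enough points. Each point determines a test point $\xi$ such that the stalk of $\K_F^\sharp$ is $F_\xi$ for every $F$, compatibly with units and SGNTs.
\end{lem}

\begin{proof}
The first claim is Deligne's theorem \cite[VI, 9.0]{SGA4}, since $\sh P$ has finite limits and its coverings have finite refinements. A point is a pro-object of $\sh P$ whose maps to objects of $\sh P$ lift along coverings. By (a) and (b) we may take its terms affine. Let $(\Spec W,\Spec V)$ be its limit.

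Covers of finite presentation descend to some term. So by (b), $W$ is a nonzero local ring, and every proper surjection of finite presentation onto $\Spec W$ has a section. Apply this to $\Spec W/(a)\sqcup\Spec W/(b)$ when $ab=0$, to the subscheme $\{as=bt\}\subset\mathbb P^1_W$, and to the roots of a monic polynomial. We find that $W$ is a test ring; let $K$ be its fraction field.

By (a), $V$ is local. By (c), any $V$-map from $\Spec W$ to a proper $V$-scheme $Q$ of finite presentation extends to $\Spec V$. Taking $Q=\Spec V/(a)$ shows that $V\to W$ is injective. Taking $Q=\mathbb P^1_V$ shows that $V$ is a valuation ring of $K$. We thus have a test point $\xi=(V,x,y)$. By (F3) the stalk is $R\Gamma(\Spec V,\gamma_y^*F_V(x,u)_*\Lambda_W)$. This is $F_\xi$, because $\Lambda_W$ is the pushforward of $\Lambda$ from $\Spec K$.
\end{proof}

\subsection*{Recovering the functor.}

\begin{prop}\label{prop:recover}
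For each $\sh F\in D^b_c(X)$ there are a functor $\Phi\colon D^+(\mathrm{PSh}(\sh P))\to D^+(Y)$ and isomorphisms $\Phi\K_F\cong F\sh F$ that identify $\Phi\K_\phi$ with $\phi(\sh F)$ for every valid expression $\phi$.
\end{prop}

\begin{proof}
Let $I$ be the category of finite $X$-schemes $h\colon X'\to X$. The sheaves $h_*\Lambda$ form a sheaf $\sh H$ on the constant $I$-diagram $X$. Write $F_I$ for $F$ acting on constant $I$-diagrams. Let $J$ be the site of affine \'etale $Y$-schemes, and restrict along
\[
I\times J\to\sh P,\qquad(X',T)\mapsto(X'\times T,T).
\]
There $(x,u)_*\Lambda$ is the pullback of $\sh H$ along $T\to\Spec k$. By (F1), $\K_F$ restricts to the derived presheaf $T\mapsto R\Gamma(T,F_I\sh H)$. Sheafifying in $T$ gives $F_I\sh H$, and by Lemma~\ref{lem:compare} this carries $\K_\phi$ to $\phi_I(\sh H)$.

It remains to pass from $\sh H$ to $\sh F$. For a sheaf $\sh J$ on $X$, let $w_{\sh J}=\Hom(\sh H,\sh J)$, a covariant functor on $I$. For any variety $Z$, the tensor product $w_{\sh J}\otimes_I-$ takes sheaves on the constant diagram $Z$ to sheaves on $Z$, and it commutes with pullback. We claim that for injective $\sh J$ it is exact and commutes with derived pushforward, and that the evaluation map $w_{\sh J}\otimes_I\sh H\to\sh J$ is invertible.

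First let $\sh J=z_*\Lambda$, where $z\colon\Spec\Omega\to X$ is the algebraic closure of a point. Then
\[
w_{\sh J}(X')=\Hom((h_*\Lambda)_z,\Lambda)=\Lambda[\Hom_X(z,X')].
\]
So $w_{\sh J}\otimes_I-$ is the colimit over the pairs $(X',z\to X')$. This colimit is filtered, which gives the first two assertions by (F3). The limit of these pairs is the normalization $\bar h\colon\tilde X\to X$ of $X$ in $\Spec\Omega$. It is normal with algebraically closed function field, so $w_{\sh J}\otimes_I\sh H=\bar h_*\Lambda=z_*\Lambda$.

The claim passes to direct summands, and to direct sums because each $h_*\Lambda$ is constructible. The category of sheaves of $\Lambda$-modules on $X$ is locally noetherian, with the constructible sheaves as its noetherian objects \cite[IX, \S2]{SGA4}. So each injective is a direct sum of injective hulls of constructible sheaves. A constructible sheaf embeds in a finite sum of sheaves $z_*\Lambda$: use the generic points of a stratification on which it is locally constant. These sheaves are injective, since $\Lambda$ is self-injective. The claim follows.

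Choose a bounded below injective resolution $\sh F\to\sh J^\bullet$ and put $\Theta=\mathrm{Tot}(w_{\sh J^\bullet}\otimes_I-)$. This descends to $D^+$, is pseudonatural, and satisfies $\Theta\sh H\cong\sh F$. It commutes with pushforwards, as one sees by filtering $\sh J^\bullet$ by degree; only finitely many terms affect each cohomology sheaf. Lemma~\ref{lem:compare} now identifies $\Theta\phi_I(\sh H)$ with $\phi(\sh F)$. Let $\Phi$ be the composite of restriction, sheafification and $\Theta$.
\end{proof}

\begin{cor}\label{cor:invert}
An SGNT that is invertible on all fibers is invertible.
\end{cor}

\begin{proof}
Its kernel is invertible by Lemmas~\ref{lem:stalks} and~\ref{lem:descent}. Apply Proposition~\ref{prop:recover}.
\end{proof}

\section{Conjunction with a subvariety}\label{s:conj}

To prove necessity we will construct two obvious morphisms with the same target. One is injective on a given fiber, and the other factors through a ``point'' of that fiber.

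An \emph{SGF over $T$} is a zigzag $L$ of $T$-varieties from $T$ to $T$. For a test ring with a map $\Spec V\to T$, let $L\fib V$ be the stalk at the closed point of the base change of $L$ to $V$, applied to $\Lambda$. By $(\ast)$ and proper base change, the fiber of $L$ at a test point $(V,x,y)$ is $L\fib V$ if $x$ extends to $V$ and agrees with $y$ at the closed point. Otherwise it is zero. Corollary~\ref{cor:invert} therefore says that an SGNT over $T$ is invertible if it is so on every $\fib V$.

If $L'$ and $L$ have the same shape, a map of diagrams from $L'$ to $L$ over $T$ induces an SGNT $L\to L'$, composed of the base change maps of its commutative squares.

\subsection*{Points of a fiber.}

An \emph{extension} of valuation rings means an injective local homomorphism.

\begin{lem}\label{lem:extend}
For an extension $V\subset V'$ of test rings, $\HH^*(L\fib V)\to\HH^*(L\fib{V'})$ is injective.
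\end{lem}

\begin{proof}
By (F3) the target is the colimit of $\HH^*(\Spec R,L_R\Lambda)$ over the finitely generated $V$-subalgebras $R\subset V'$. Each $R$ is faithfully flat, and hence of finite presentation over the valuation ring $V$. It has a quasi-section \cite[17.16.2]{EGA}. As $V$ is henselian, normal and has algebraically closed fraction field, this gives a retraction $R\to V$. So each map $\HH^*(L\fib V)\to\HH^*(\Spec R,L_R\Lambda)$ is split injective.
\end{proof}

Call a subvariety of an affine variety \emph{basic} if it is the intersection of a closed subvariety with a principal open set.

\begin{lem}\label{lem:chain}
Let $L$ be an SGF over $T_0$ with $L\fib V\ne0$. There is an extension $V\subset V'$ of test rings such that, for all sufficiently large finitely generated $k$-subalgebras $R\subset V'$, the following exist over $T=\Spec R\to T_0$:
\begin{itemize}
\item basic subvarieties $S_1,\dots,S_n\subset T$, each met by $\Spec V'$;
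\item an SGF $N$ over $T$, whose unit $\Lambda\to N\fib W$ is invertible whenever $\Spec W$ meets all the $S_i$;
\item an SGNT from the base change $L_T$ to $N$.
\end{itemize}
\end{lem}

\begin{proof}
After inserting identities, write the zigzag of $L$ as
\[
Z_0\xleftarrow{b_1}A_1\xrightarrow{a_1}Z_1\leftarrow\cdots\xleftarrow{b_n}A_n\xrightarrow{a_n}Z_n.
\]
A pushforward is supported on the closure of the image of the original support. For a quasi-compact map, that closure consists of specializations of points of the image. Working backwards from the closed point $z_n$ of $\Spec V$, we thus find points $\alpha_i\in(A_i)_V$ and $z_{i-1}=b_i(\alpha_i)$ such that $z_i$ is a specialization of $a_i(\alpha_i)$.

We realize these specializations in one valuation ring. Let $V_1$ be an extension of $V_{z_0}$ whose residue field $\kappa_1$ gives a point of $(A_1)_V$ over $\alpha_1$. Given $V_i$ and $\kappa_i$, choose a valuation ring of $\kappa_i$ dominating the image of the local ring of $(Z_i)_V$ at $z_i$. Its preimage in $V_i$ is a valuation ring containing $V$. For $i<n$, let $V_{i+1}$ be an extension of this preimage whose residue field lifts $z_i$ to $\alpha_{i+1}$. For $i=n$, let $V'$ be an extension of it that is a test ring.

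Lifting primes at each extension, we obtain primes $\p_1\subseteq\dots\subseteq\p_n$ of $V'$ and compatible $T_0$-maps
\[
\Spec\kappa(\p_i)\to A_i,\qquad\Spec V'_{\p_{i+1}}/\p_i\to Z_i\quad(0<i<n).
\]
Given $R$, choose $g_i\in R\setminus\p_i$ with $g_{i+1}$ dividing $g_i$. Put $C_i=\Spec R/(\p_i\cap R)$, $S_i=C_i[1/g_i]$ and $S_i'=C_i[1/g_{i+1}]$, and let $N$ be the zigzag
\[
T\leftarrow S_1\to S_1'\leftarrow S_2\to\cdots\leftarrow S_n\to T.
\]
In the limit over $R$ and the $g_i$, its inner terms become the sources of the maps just displayed. For large $R$ and suitable $g_i$ those maps therefore spread out to a map of diagrams from $N$ to $L_T$, which gives the SGNT.

Suppose $\Spec W$ meets every $S_i$. Over $W$, and up to nilpotents, each $S_i\to S_i'$ and the map $S_n\to C_n$ are nonempty open immersions of spectra of test rings. They push $\Lambda$ to $\Lambda$, so $N\fib W=\Lambda$.
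\end{proof}

\subsection*{The conjunction.}

\begin{prop}\label{prop:conj}
Let $T$ be affine and $S\subset T$ basic. To each SGF $L$ over $T$ one can attach an SGF $L\wedge S$ over $T$, functorially for maps of diagrams, and an SGNT $L\to L\wedge S$, with the following properties. If $\Spec V$ meets $S$, then $L\fib V\to(L\wedge S)\fib V$ is invertible. Otherwise $(L\wedge S)\fib V=0$.
\end{prop}

\begin{proof}
Write $S=C\cap\{g\ne0\}$, and embed it as a closed subvariety of $T\times\Aff^1$ by means of $1/g$. Let $L=h_n\cdots h_1$ have vertices $Z_0,\dots,Z_n$. Put
\[
\Delta=\{\lambda_0+\dots+\lambda_n=1\}\subset\Aff^{n+1},\qquad Q_s=(S\times\Delta)\cup\{\lambda_s=0\}\subset T\times\Aff^1\times\Delta.
\]
Let $q_s\colon Z_s\times_TQ_s\to Z_s\times\Delta$ and $\pi\colon T\times\Delta\to T$ be the projections, and let $M_s=q_{s*}q_s^*$. Define
\[
L\wedge S=\pi_*M_nh_nM_{n-1}\cdots h_1M_0\pi^*,
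\]
where each $h_s$ is multiplied by $\Delta$. The SGNT is $L\to\pi_*L_\Delta\pi^*$, followed by the units of the $q_s$. Its first factor is invertible by (F4), also after base change to $V$.

Now work over $V$. If $\Spec V$ misses $S$, then $M_s$ produces complexes supported on $\{\lambda_s=0\}$, and later letters preserve this. These hyperplanes have empty intersection, so the result is zero.

Suppose that $\Spec V$ meets $S$. For a complex $\sh G$ on some $(Z_s)_V$, define $\bar M\sh G$ by pulling back to the product with $\Aff^1$, extending by zero from the complement of the preimage of $S$, and pushing forward. If $\iota$ denotes the base change of $S\to T$, there is a triangle
\[
\bar M\sh G\to\sh G\to\iota_*\iota^*\sh G.
\]
The complement of $Q_s$ is the product of the complement of $S$ with $\{\lambda_s\ne0\}$. So (F4) gives, for a flat constructible sheaf $\sh L$ on $\Delta$, a triangle
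\[
\bar M\sh G\boxtimes\sh L_{\{\lambda_s\ne0\}}\to\sh G\boxtimes\sh L\to M_s(\sh G\boxtimes\sh L),
\]
where the subscript means restriction followed by extension by zero. Apply this at each vertex. The cone of $L\Lambda\to(L\wedge S)\Lambda$ is then an iterated extension of shifts of
\[
L^\sigma\Lambda\otimes R\Gamma(\Delta,\Lambda_{\{\lambda_s\ne0\ \text{for all }s\in\sigma\}}),\qquad\emptyset\ne\sigma\subseteq\{0,\dots,n\},
\]
where $L^\sigma$ is $L$ with $\bar M$ inserted at the vertices in $\sigma$. If $\sigma$ is a proper subset, the second factor vanishes, since it has the K\"unneth factor $R\Gamma(\Aff^1,\Lambda_{\Gm})=0$. It remains to show that $\bar Mh_n\bar M\cdots h_1\bar M\Lambda$ vanishes at the closed point.

The preimage of $C$ is $\Spec V/\p$ as a set, for a prime $\p$ with $g\notin\p$. Call a complex \emph{early} if it vanishes over $\Spec V/\p$. Let $j$ denote the base changes of the inclusion of $\{g\ne0\}$. We claim that $j_*\sh G$ is early whenever $\sh G$ vanishes over $S$.

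This is local, so by closed pushforward we may work on an affine space over $V$. Let $\sh O$ be its strict local ring at a point over $\Spec V/\p$. The pair $(\sh O,\p\sh O)$ is henselian. Since $g\p=\p$ and $\sh O$ is flat over $V$, we have $\p\sh O=\p\sh O[1/g]$. Whether a pair is henselian depends only on the ideal as a ring without unit \cite[Tag 09XI]{St}, so $(\sh O[1/g],\p\sh O[1/g])$ is henselian too. Gabber's affine analogue of proper base change \cite[Tag 09ZI]{St} gives
\[
R\Gamma(\sh O[1/g],\sh G)=R\Gamma(\sh O[1/g]/\p,\sh G)=0,
\]
which proves the claim.

It follows that $\bar Mj_*\sh G'$ is early for every $\sh G'$, because it is $j_*$ of the extension by zero of $\sh G'$ from the complement of $S$. Also, every early complex $\sh G$ equals $j_*j^*\sh G$, since the zeros of $g$ lie in $\Spec V/\p$. Hence any pullback or pushforward of an early complex has the form $j_*\sh G'$, and so does the initial complex $\Lambda$. By induction $\bar Mh_n\bar M\cdots h_1\bar M\Lambda$ is early.
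\end{proof}

\section{Proofs of the main theorems}\label{s:proofs}

\subsection*{Proof of Theorem~\ref{thm:pair}.}

By Proposition~\ref{prop:recover} and Lemma~\ref{lem:descent}, it suffices to show that at most one map $\K_F^\sharp\to\K_G^\sharp$ preserves units. Let $j$ be the inclusion of the open subtopos on which the unit section of $\HH^0(\K_G^\sharp)$ vanishes. By Lemma~\ref{lem:stalks}, a point lies in it exactly when $G_\xi=0$. So $j^*\K_G^\sharp=0$.

Let $\sh M$ be the cone of $j_!j^*\K_F^\sharp\to\K_F^\sharp$. Then $\Hom(\K_F^\sharp,\K_G^\sharp)=\Hom(\sh M,\K_G^\sharp)$. The stalks of $\sh M$ are $F_\xi$ where $G_\xi\ne0$, and zero elsewhere. By hypothesis, $\sh M$ is therefore a sheaf and a quotient of $\Lambda$. As $\K_G^\sharp\in D^{\ge0}$, a map $\sh M\to\K_G^\sharp$ is determined by the image of $1$. \qed

\subsection*{Proof of Theorem~\ref{thm:iff}.}

Assume (i). Let $(V,(x,t),(y,t'))$ be a test point for $F_T$. Apply $(\ast)$ to $t$, and (F1) to its graph. The fiber of $F_T$ is then either zero or $F_{(V,x,y)}$, and so is trivial. Theorem~\ref{thm:pair} gives (ii).

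Assume (ii). Let $\xi=(V,x,y)$ have $F_\xi\ne0$, and let $c\in\HH^m(F_\xi)$. We show that $c$ comes from $\Lambda$. Choose a compactification $\bar X$ and put $T_0=\bar X\times Y$, so that $\xi$ gives a map $\Spec V\to T_0$. For $T\to T_0$, let $u\colon U\to T$ be the preimage of $X\times Y$, and set
\[
L_T=\gamma_y^*F_T(x,u)_*u^*.
\]
This is the base change of $L=L_{T_0}$, and $L\fib V=F_\xi$. Since $L_Tu_*\cong\gamma_y^*F_T(x,u)_*$, assumption (ii) and adjunction show that any two parallel obvious morphisms out of $L_T$ agree on $u_*\Lambda$.

Take $V'$, $T$, $S_1,\dots,S_n$ and $N$ as in Lemma~\ref{lem:chain}. By (F3) we may take $T$ so large that the image $c'\in\HH^m(L\fib{V'})$ of $c$ comes from a class
\[
\tilde c\in\HH^m(T,L_T\Lambda)=\HH^m(T,L_Tu_*\Lambda).
\]
Write $B^\wedge=(\cdots(B\wedge S_1)\cdots)\wedge S_n$ for any SGF $B$ over $T$. Let $E$ be the SGF with the common shape of $L_T$ and $N$ in which every map is $\id_T$. The structure maps to $T$ give SGNTs $E^\wedge\to L_T^\wedge$ and $E^\wedge\to N^\wedge$.

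The second of these is invertible. Indeed, by Proposition~\ref{prop:conj}, both of its sides vanish at $\fib W$ if $\Spec W$ misses some $S_i$. Otherwise both are $\Lambda$, and the map preserves units. We therefore have two obvious morphisms
\[
\kappa\colon L_T\to L_T^\wedge,\qquad\kappa'\colon L_T\to N\to N^\wedge\xleftarrow{\ \sim\ }E^\wedge\to L_T^\wedge,
\]
where $\kappa$ comes from Proposition~\ref{prop:conj}. They agree on $u_*\Lambda$, so $\kappa(\tilde c)$ lies in the image of $\HH^m(T,E^\wedge u_*\Lambda)$.

Pull back to $V'$, using Lemma~\ref{lem:compare} and the map $(u_*\Lambda)|_{\Spec V'}\to\Lambda$ given by the generic point. We find that $\kappa(c')$ comes from $E^\wedge\fib{V'}=\Lambda$. Since $\Spec V'$ meets every $S_i$, the map $\kappa$ is invertible at $\fib{V'}$. So $c'$ comes from $\Lambda$, and by Lemma~\ref{lem:extend} so does $c$. \qed

\subsection*{Proof of Corollary~\ref{cor:cases}.}

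(a) Consider the complexes on schemes $Z\times\Spec V$ that are zero or are the pushforward of $\Lambda$ along a $V$-map from some $\Spec\kappa(\p)$. This class contains $\gamma_{x*}\Lambda$ and is stable under pushforward. By $(\ast)$, its nonzero members are the constant sheaves on closed subschemes that are isomorphic over $V$ to quasi-compact open subsets of some $\Spec V/\p$. So it is also stable under pullback along immersions. The stalks of its members are generated by the unit, and a final pullback does not change this.

(b) Proper base change gives $F\cong[R_F]$. Together with $(\ast)$, it shows that each $F_\xi$ is zero or is the cohomology of a geometric fiber of the proper map $R_F\to X\times Y$. By constructibility, triviality of this cohomology can be tested at closed points.

Conversely, suppose that the fiber $P$ over a closed point $(x,y)$ is neither empty nor acyclic. The two projections give SGNTs $F\to[R_F\times_{X\times Y}R_F]$. On $x_*\Lambda$, at $y$, they induce the two pullbacks $\HH^*(P)\to\HH^*(P\times P)$. These differ on restriction to $P\times\{p\}$, for any closed point $p\in P$.

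(c) Write $G=c_*d^*$, and pass by adjunction to the pair $(c^*F,d^*)$. If $(d^*)_\xi\ne0$ for $\xi=(V,x,\beta)$, then $x\in X(V)$, and $x=d\beta$ at the closed point. Now $F_V\gamma_{x*}\Lambda$ is the pushforward of $\Lambda$ along the immersion $A\times_X\Spec V\to Y\times\Spec V$. The image of this immersion contains the closed point of the graph of $c\beta$, so $(c^*F)_\xi=\Lambda$. \qed

\subsection*{Proof of Theorem~\ref{thm:abstract}.}

Let $\phi$ and $\phi'$ be tame. Apply Proposition~\ref{prop:fraction} to both, and take the fibered product of the two covers. We get one cover $w\colon C\to R_G$ and maps $v,v'\colon C\to R_F$ with $[w]\rho_G\phi=[v]\rho_F$ and $[w]\rho_G\phi'=[v']\rho_F$. Since
\[
[(v,w)][\pr_2]=[w]=[(v',w)][\pr_2],
\]
the epimorphism hypothesis gives $[(v,w)]=[(v',w)]$. Composing with $[\pr_1]$ gives $[v]=[v']$.

As $w^*$ is faithful, its unit is objectwise a monomorphism, and right adjoints preserve monomorphisms. Thus $[w]\rho_G$ is objectwise a monomorphism, and $\phi=\phi'$. \qed

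\subsection*{Proof of Theorem~\ref{thm:shriek}.}

Lemma~\ref{lem:compare} holds for extended expressions when the mates $j_!\Theta\to\Theta j_!$ and $\Theta p_*\to p_*\Theta$ are invertible. For $\theta_{j_!}$ take the inverse of the first, and for $\theta_{p^!}$ take the mate of the inverse of the second. This applies to pullback along any map of varieties $T'\to T$, and to tensoring with a complex on $T$. Facts (F1) and (F2) also hold for the new letters; see \cite[XVII, XVIII]{SGA4} and \cite[Th.~finitude, 2.9]{SGA45}. The constructible part of the proof of Proposition~\ref{prop:stable} now shows that a valid extended expression $\phi$ is valid on $D^b_c(-\times T)$ for every variety $T$.

Let $T$ be a compactification of $X$, and let $\Gamma\colon X\to X\times T$ be the graph. Given $\sh F$, choose an extension $\sh K$ to $T$. Then $\sh F=\pr_{1*}(\Gamma_*\Lambda\otimes\pr_2^*\sh K)$. Both operations commute with $F$ and $G$, so
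\[
\phi(\sh F)\cong\pr_{1*}\bigl(\phi_T(\Gamma_*\Lambda)\otimes\pr_2^*\sh K\bigr),
\]
through isomorphisms that do not depend on $\phi$.

The source $(a,b)_!\Lambda$ of $\phi_T(\Gamma_*\Lambda)$ is a sheaf, by quasi-finiteness, and the target lies in $D^{\ge0}$. The map is therefore determined by its effect on $\HH^0$ at closed points $(y,t)$. By base change, this effect is $\HH^0(\phi(t_*\Lambda))_y$ for $t\in X$, and zero for $t\notin X$. \qed

\section{Comments and counterexamples}\label{s:comments}

\subsection*{Inverses of units.}

Some change to \cite[Theorem~2.4]{Re} is unavoidable.

\begin{ex}\label{ex:false}
Use underived quasicoherent sheaves or underived constructible \'etale sheaves over $k$. Let $Y=\Aff^2$ and $U=Y\setminus\{0\}$, and regard $Y$-schemes as spans from a point to $Y$. The unit $\eta\colon[Y]\to[U]$ is invertible, by Hartogs' theorem or by the connectedness of the punctured strict localization. As $Y$ and $U$ are smooth, $\eta$ belongs to Reich's class $\mathsf{Unit}$, even for the trivial acyclicity structure.

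Put $F=[U\sqcup\{0\}]=[U]\oplus[\{0\}]$ and $G=[\{0\}]$. Then $\rho_G$ is invertible and $R_F\times_YR_G=R_G$, so the hypotheses of his theorem hold. Yet his class contains both the projection $F\to G$ and
\[
F\to[U]\xrightarrow{\eta^{-1}}[Y]\to G.
\]
The first vanishes on the summand $[U]$, and the second does not.
\end{ex}

The gap is in the proof of his Proposition~5.5, where an invertible SGNT is replaced by the map of roofs, which need not be invertible. In the example, with $i$ the inclusion of the origin, $i_*i^*\eta$ is invertible but has roof $\emptyset\to\{0\}$. His results involving only inverses of base changes are unaffected.

In our derived \'etale context, the proof of his Lemma~5.3 reduces his class of units to those of the following lemma. Theorem~\ref{thm:abstract} allows all of them to be inverted.

\begin{lem}
Let $a_*\unit(f)b^*$ be invertible, with $(b,a)$ an immersion. Suppose that $f$ is proper, or that $b'b$ and $b'bf$ are smooth for some $b'$. Then $f$ is a cover.
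\end{lem}

\begin{proof}
By the proof of Proposition~\ref{prop:stable}, the map stays invertible with parameter $X$, the target of $b$. Evaluate it on complexes supported on the diagonal. We find that $(a,b)_*\unit(f)b^*$ is invertible, and hence so is $\unit(f)b^*$.

If $f$ is proper, this gives $f_!\Lambda\cong\Lambda$. In the smooth case, evaluate on the pullback along $b'$ of a dualizing complex and apply Verdier duality. In both cases $f_!\sh N\cong\Lambda$ for some invertible complex $\sh N$. For any base change $f'$, the functor $f'_!(\sh N\otimes f'^*-)$ is then isomorphic to the identity, so $f'^*$ is faithful.
\end{proof}

\subsection*{Why roofs do not suffice.}

Theorems~\ref{thm:pair} and~\ref{thm:abstract} cannot be merged by admitting all inverses in the latter.

\begin{ex}
In the derived \'etale context, regard $\Aff^1$-varieties as spans from a point to $\Aff^1$, and let $i$ be the inclusion of the origin. The SGF $F=i^*[\Gm\sqcup\{0\}]$ has a point as its roof, so $F$ and $G=\id$ satisfy the hypotheses of Theorem~\ref{thm:abstract}. By Kummer theory, $t\mapsto(t,t)$ induces an isomorphism $i^*[\Aff^1\times\Gm]\to i^*[\Gm]$. Restriction to the point $(0,1)$ then gives an obvious morphism
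\[
F\to i^*[\Gm]\xleftarrow{\ \sim\ }i^*[\Aff^1\times\Gm]\to\id.
\]
On $\HH^0(F\Lambda)=\Lambda^2$ it is the first projection, whereas restriction to $\{0\}$ is the second.
\end{ex}

Nor is it enough to test on fields.

\begin{ex}
Suppose $\operatorname{char}k\ne2$. Let $F=j_*b^*$, where $b\colon\Gm\to\Gm$ is squaring and $j\colon\Gm\to\Aff^1$ is the inclusion. Its roof is a closed subvariety of $\Gm\times\Aff^1$, and all its fibers with $V=K$ are trivial. But if $x\ne0$ lies in the maximal ideal of $V$ and $y=0$, then $F_\xi=\Lambda^2$. Accordingly, the unit $F\to i_*i^*F$ changes when composed with the automorphism induced by $t\mapsto-t$, as one sees on $b_*\Lambda$.
\end{ex}

\subsection*{Limitations.}

We do not know whether the parameter $T$ can always be omitted from Theorem~\ref{thm:iff}(ii). Corollary~\ref{cor:cases} shows that it can when the pushforwards in $F$ are proper. For one fixed target $G$, we claim only that the condition of Theorem~\ref{thm:pair} is sufficient. The valuative results use finite coefficients and an algebraically closed ground field, and we have not treated $\otimes$ or internal Hom.

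\appendix
\section{User guide}

To check a diagram of obvious morphisms, look at its initial vertex $F$. Picture $\Spec V$ as an interval of time, during which the point $x$ specializes. Start with the constant sheaf on the path of $x$. A pullback replaces the current set by its preimage, and a pushforward moves the set and records the cohomology of every way of approaching a limit. If each stalk at the final time is zero or $\Lambda$, the diagram commutes, whatever its other vertices are and whichever arrows were inverted.

For example, Corollary~\ref{cor:cases}(a) covers every diagram that starts at $g^*f_*$. In particular, the base change map of a commutative square is the only obvious morphism with its source and target. It also covers diagrams starting at an iterated boundary functor $i_n^*j_{n*}\cdots i_1^*j_{1*}$, with the $i_s$ immersions, although such a functor often has an empty roof.

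In Balmer's example \cite[Example~7.1]{Re}, $F=f^*f_*f^*$ for $f\colon\Gm\sqcup\{0\}\to\Aff^1$. A point tending to the origin is counted twice, once before it arrives and once after. The fiber is $\Lambda^2$, and $F$ indeed has two distinct obvious endomorphisms.

\end{document}
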